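# Polynomial bounds for induced size-Ramsey numbers in terms of degree and treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hunter and Sudakov proved that an $n$-vertex graph with maximum degree $k$ and treewidth $w$ has $q$-colour induced size-Ramsey number $O_{k,w,q}(n)$, with a constant of tower type. We show that the constant is at most $2^{(q\mu)^{O(1)}}(kw)^{O(q\mu)}$, where $\mu=\min\{k,w\}$. For fixed $q$, it is therefore polynomial in the treewidth when the degree is bounded, and polynomial in the degree when the treewidth is bounded. We also replace the tower in their general reduction from induced to ordinary Ramsey problems by a polynomial in the maximum degree of the host.

## 1. Introduction

A *colouring* is an edge-colouring with $q\ge2$ colours. Write $G\to(H)_q$ if every colouring of $G$ has a monochromatic copy of $H$, and $G\to_{\rm ind}(H)_q$ if the copy can be taken to be induced in $G$. The least numbers of edges of such hosts are $\hat r(H;q)$ and $\hat r_{\rm ind}(H;q)$. The least number of vertices of an induced host is $r_{\rm ind}(H;q)$.

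The *blow-up* $G[s]$ replaces each vertex $x$ by an independent set $X_x$ of size $s$, called its *fibre*, and each edge by a complete bipartite graph.

### Known results

Let $H$ have $n$ vertices, maximum degree at most $k$ and treewidth at most $w$. Berger et al. [2] proved $\hat r(H;q)=O_{k,w,q}(n)$; see also [15] for $q=2$. Draganić et al. [8] proved $\hat r(H;q)=O_{k,q}(wn\log n)$.

Hunter and Sudakov [14] proved
$$\hat r_{\rm ind}(H;q)=O_{k,w,q}(n).$$
They show that if $G\to(H)_q$, then a subgraph of a blow-up of $G$ is an induced host for $H$, and they apply this to the host from [2]. The size of their blow-up, and hence their constant, is a tower of height about $\Delta(G)$. To my knowledge this was the best general linear bound. Girão and Hurley [13] asked for a quantitative improvement.

Good constants were known for special classes: cycles [3], trees [13], and bipartite blow-ups of trees [14]. We do not aim to improve those. With no assumption on treewidth, Conlon, Fox and Zhao [4] proved $r_{\rm ind}(H;2)=O_k(n^{2k+8})$. Fox and Sudakov [10] proved $r_{\rm ind}(H;2)\le n^{O(d\log\chi)}$ for $d$-degenerate graphs of chromatic number $\chi\ge2$.

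### New results

Below, $C$ is an absolute constant and $k,w,d,D$ are positive integers.

**Theorem 1.** *Let $H$ have $n$ vertices, maximum degree at most $k$ and treewidth at most $w$.*

*(a) We have $\hat r_{\rm ind}(H;q)\le 2^{Cq^6w^7}\,k^{Cqw}\,n$.*

*(b) If $H$ is $d$-degenerate (one may always take $d=k$), then $\hat r_{\rm ind}(H;q)\le 2^{Cq^6k^8}\,w^{160d}\,n$.*

*In both parts the host depends only on the numerical parameters, and in every colouring a single colour contains induced copies of all such $H$.*

All parameters may grow with $n$. With $\mu=\min\{k,w\}$, the two parts give
$$\hat r_{\rm ind}(H;q)\le 2^{Cq^6\mu^8}(kw)^{Cq\mu}\,n .$$

We also make the general reduction of [14] polynomial in $\Delta(G)$.

**Theorem 2.** *Let $H$ have maximum degree at most $k$ and chromatic number $\chi$. If $G\to(H)_q$ and $\Delta(G)\le D$, then $R\to_{\rm ind}(H)_q$ for some $R\subseteq G[m]$ with $m\le(qD)^{(2k)^{C\chi}}$. Consequently, if $H$ has $n$ vertices, none isolated, then*
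$$\frac{\hat r_{\rm ind}(H;q)}{n}\le\Big(2q\,\frac{\hat r(H;q+1)}{n}\Big)^{C_k},$$
*where $C_k$ depends only on $k$.*

As a by-product, for fixed $d$ we remove the factor $\log\chi$ from the exponent in [10], for any number of colours.

**Theorem 3.** *Every $d$-degenerate graph $H$ on $n$ vertices satisfies $r_{\rm ind}(H;q)\le q^{Cqd^5}n^{80d}$.*

### How sharp is Theorem 1?

Let $\Phi(k,w,q)$ be the supremum of $\hat r_{\rm ind}(H;q)/v(H)$ over the graphs in Theorem 1.

- Beck's examples of trees [1] give $\Phi=\Omega(k)$.
- Tikhomirov [19, Section 2] constructs graphs of maximum degree 3 on at most $n$ vertices with $\hat r(H;2)\ge n\exp(\sqrt{\log n}/1000)$. Their components have at most $2^{1+\sqrt{\log n}/10}$ vertices. Hence $\Phi\ge w^{\Omega(1)}$ for $k\ge3$ and large $w$.
- The clique $K_{\mu+1}$ gives $\Phi\ge2^{\Omega(q\mu)}$ for $\mu\ge2$.

Thus $\Phi=k^{\Theta(1)}$ for fixed $w$ and $q$, and $\Phi=w^{\Theta(1)}$ for fixed $k\ge3$ and $q$. Also $\Phi(k,k,q)=2^{(qk)^{\Theta(1)}}$ for $k\ge2$. We do not determine the exponents.

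For hosts that contain every $H$, as ours do, the exponent of $w$ must grow linearly in $k$. Indeed, counting $k$-regular graphs on an even number $n=w+1$ of vertices shows that such a host has $\Omega_k(w^{k/2})$ non-isolated vertices.

### Method and credit

As in [14], our host is a random subgraph of a blow-up. We avoid their regularity step by replacing each colouring of the host with a *dense model* on the complete blow-up (Section 2). The minimax approach to dense models is standard [5, 17]; see also [16]. Section 3 transfers embeddings from the model to the host, online and with induced images.

Section 4 gives a local-lemma form of dependent random choice [11], related to the clique counting in [9], and proves Theorems 2 and 3. Sections 5 and 6 construct a new base graph to replace the one from [2], and prove Theorem 1.

We use the Chernoff and Hoeffding inequalities, the symmetric local lemma, the minimax theorem, and the fact that $K_{q^{qb}}\to(K_b)_q$. The only other external result is a separator lemma, stated in the proof of Lemma 9.

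## 2. A random blow-up with dense models

For Lemmas 4–7, fix integers $d\ge1$,
$$t=2000d^2,\qquad M\ge100qt,$$
and a graph $G$ with $\Delta(G)\le M$. Put
$$p=M^{-4},\qquad \varepsilon=M^{-15d},\qquad s=M^{80d}.$$

For $I\subseteq V(G)$, let $X_I=\bigcup_{x\in I}X_x\subseteq V(G[s])$. A *block* is a $t$-subset of $V(G)$. Two vertex sets are *complete* to each other if they are disjoint and all pairs between them are edges.

Write $N_R(S)$ for the common neighbourhood of $S$ in a graph $R$. Write $N_c^\psi(S)$ for the common neighbourhood in colour $c$ of a colouring $\psi$. For $S=\emptyset$, both are the whole vertex set. Let $e_c^\psi(A,B)$ count the edges of colour $c$ between $A$ and $B$.

**Lemma 4.** *There is a spanning subgraph $R$ of $G[s]$ with the following properties.*

**(R1)** *If $x\in V(G)$ and $S$ is a set of at most $d+2$ vertices from the fibres of neighbours of $x$, then $|N_R(S)\cap X_x|=(1\pm\varepsilon)p^{|S|}s$.*

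**(R2)** *For every colouring $\varphi$ of $R$ there is a colouring $\psi$ of $G[s]$, called a model of $\varphi$, such that*
$$e_c^\psi(A,B)\le p^{-1}e_c^\varphi(A,B)+\varepsilon s^2$$
*for all colours $c$, all $xy\in E(G)$, and all $A\subseteq X_x$, $B\subseteq X_y$.*

*Proof.* Keep each edge of $G[s]$ independently with probability $p$, and put $\nu=p^{-1}1_{E(R)}$. By Chernoff's inequality, (R1) fails at a given $x$ with probability at most
$$2(2Ms)^{d+2}\exp(-\varepsilon^2p^{d+2}s/3)\le e^{-M}.$$

Fix $xy\in E(G)$, and let $\langle g,g'\rangle$ be the average of $gg'$ over $X_x\times X_y$. A *test* is a triple $(c,A,B)$ as in (R2). For a distribution $\lambda$ on tests, let $h_c^\lambda(e)$ be the probability that the test has colour $c$ and $e\in A\times B$. Put $h^\lambda=\min_c h_c^\lambda$.

Let $m=16(p\varepsilon)^{-2}$. Call $xy$ *bad* if $\langle1-\nu,h^{\lambda'}\rangle>\varepsilon/4$ for the empirical distribution $\lambda'$ of some sequence of $m$ tests. By Hoeffding's inequality, this has probability at most
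$$(q4^s)^m\exp(-\varepsilon^2p^2s^2/8)\le e^{-2sm}\le e^{-M},$$
since $s\ge512(p\varepsilon)^{-4}$.

Each of these vertex and edge events shares random variables with at most $2M$ others. By the local lemma, we can fix $R$ satisfying (R1) and having no bad edge.

Now let $\lambda$ be any distribution on tests for $xy$, and let $\lambda'$ be the empirical distribution of $m$ independent samples from $\lambda$. Since $\sum_ch_c^\lambda(e)\le1$,
$$\mathbb E|h^\lambda(e)-h^{\lambda'}(e)|\le\Big(\sum_c\operatorname{Var}h_c^{\lambda'}(e)\Big)^{1/2}\le m^{-1/2}=p\varepsilon/4 .$$
As $|1-\nu|\le1/p$, it follows that $\langle1-\nu,h^\lambda\rangle\le\varepsilon/2$.

Given $\varphi$, let $\nu_c=p^{-1}1_{\varphi=c}$, so that $\sum_c\nu_c=\nu$. Consider the zero-sum game in which one player chooses a colouring $\psi$ of $X_x\times X_y$ and the other chooses a test. The payoff is $\langle1_{\psi=c}-\nu_c,1_{A\times B}\rangle$. Against a mixed strategy $\lambda$, give each pair $e$ a colour minimising $h_c^\lambda(e)$. The expected payoff is
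$$\langle1,h^\lambda\rangle-\sum_c\langle\nu_c,h_c^\lambda\rangle\le\langle1-\nu,h^\lambda\rangle\le\varepsilon/2 .$$

By the minimax theorem, some random colouring has expected payoff at most $\varepsilon/2$ against every test. These expectations depend only on the marginals, so we may colour the pairs independently. By Hoeffding's inequality, some test then has payoff above $\varepsilon$ with probability at most $q4^se^{-\varepsilon^2s^2/2}<1$. Choosing a successful outcome for each edge $xy$ gives (R2). ∎

## 3. Online induced embedding

Fix $R$ from Lemma 4, a colouring $\varphi$ of $R$, a model $\psi$, and a colour $c$.

Let $F$ be a finite acyclically oriented graph with in-degrees at most $d$ and out-degrees at most $M$. Write $P(v)$ for the set of in-neighbours of $v$. Suppose each $v\in V(F)$ has a block $I_v$ and a set $C_v\subseteq X_{I_v}$, and that $I_u$ is complete to $I_v$ in $G$ whenever $uv\in E(F)$.

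An opponent names distinct vertices of $F$ one at a time. When $v$ is named, we must immediately choose an image $f(v)\in C_v$. The opponent may name $v$ only if:

**(G1)** all of $P(v)$ has been named, and $|N_c^\psi(f(P(v)))\cap C_v|\ge s/M$;

**(G2)** after naming $v$, each vertex of $G$ lies in $I_u$ for at most $M$ named vertices $u$.

**Lemma 5.** *We can play so that $f$ always maps the subgraph of $F$ induced by the named vertices isomorphically onto an induced subgraph of $R$, all of whose edges have $\varphi$-colour $c$.*

*Proof.* Let $E$ be the set of vertices embedded so far, and call the vertices of $f(E)$ *used*. Each fibre contains at most $M$ used vertices.

For $v\notin E$, put $Q=P(v)\setminus E$. A *completion* for $v$ is an injection $\omega$ from $Q$ to the unused vertices such that $\omega(u)\in X_{I_u}$ for all $u\in Q$, and $f\cup\omega$ sends every edge of $F[E\cup Q]$ meeting $Q$ to an edge of $R$. If there are $a$ such edges, put $Z_v=p^a(ts)^{|Q|}$.

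Since $E$ is closed under taking in-neighbours, all these edges have their heads in $Q$. Choose the values of $\omega$ in an order compatible with the orientation. Each value must be adjacent to at most $d$ specified distinct vertices, and must avoid at most $tM+d$ vertices. As $tM+d+2\le\varepsilon p^{d+2}ts$, property (R1) shows that the number of completions is
$$(1\pm2\varepsilon)^{|Q|}Z_v=(1\pm4d\varepsilon)Z_v. \tag{1}$$

Call a completion *bad* if $S=(f\cup\omega)(P(v))$ satisfies
$$|N_c^\psi(S)\cap C_v|\ge\frac sM\qquad\text{and}\qquad|N_c^\varphi(S)\cap C_v|<\frac{p^{|S|}s}{2M}.$$
Let $\beta_v$ be the number of bad completions divided by $Z_v$.

Put $\eta=M^{-4d}$ and $i_v=|P(v)\cap E|$. Let $j_v$ count the vertices of $E\setminus P(v)$ that have an out-neighbour in $P(v)$. We maintain
$$\beta_v\le M^{3i_v}(j_v+1)\eta\qquad\text{for all }v\notin E. \tag{2}$$
Since $i_v\le d$ and $j_v\le d^2$, this implies $\beta_v<1$.

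**The initial position.** Let $E=\emptyset$. If $P(v)=\emptyset$, there is no bad completion. Otherwise, write $P(v)=\{u_1,\dots,u_r\}$ and $y_i=\omega(u_i)$, and put
$$a_i=p^{-i}\,|C_v\cap N_c^\varphi(y_1,\dots,y_i)\cap N_c^\psi(y_{i+1},\dots,y_r)|\qquad(0\le i\le r).$$
For a bad completion, $a_{i-1}-a_i>s/(2dM)$ for some $i$.

Fix $i$. The vertex $u_i$ has at most $d$ neighbours in $P(v)$, so the count in (1) gives at most $2Z_v/(p^dts)$ choices for $(y_j)_{j\ne i}$. Fix one, and let
$$B=C_v\cap N_c^\varphi(y_1,\dots,y_{i-1})\cap N_c^\psi(y_{i+1},\dots,y_r).$$
Then $y_i$ must belong to
$$A=\Big\{y\in X_{I_{u_i}}:\ e_c^\psi(\{y\},B)-p^{-1}e_c^\varphi(\{y\},B)>\frac{p^ds}{2dM}\Big\}.$$
Summing (R2) over $t^2$ pairs of fibres gives $|A|\le2dMt^2\varepsilon p^{-d}s$. Therefore
$$\beta_v\le4d^2tM\varepsilon p^{-2d}\le M^{3-7d}\le\eta .$$

**One move.** Suppose the opponent names $x$, and put $S=f(P(x))$. The only completion for $x$ is the empty one, and $Z_x=1$. It is not bad, since $\beta_x<1$. By (G1), the set $N_c^\varphi(S)\cap C_x$ therefore contains at least
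$$L=p^{|S|}s/(2M)$$
candidates. For unused $y\in X_{I_x}$, let $\beta_v(y)$ be the value of $\beta_v$ after setting $f(x)=y$. We exclude three kinds of candidates.

*First,* exclude the used vertices and all $R$-neighbours of used vertices outside $S$. For each fibre in $X_{I_x}$, the neighbouring fibres contain at most $M^2$ used vertices. By (R1), we exclude at most
$$t\,(M+2M^2p^{|S|+1}s)<L/4$$
vertices.

*Second,* consider the at most $M$ vertices $v$ with $x\in P(v)$. Embedding $x$ divides $Z_v$ by $p^{|S|}ts$. Splitting the bad completions according to $\omega(x)$ gives
$$\sum_y\beta_v(y)=p^{|S|}ts\,\beta_v,$$
where $y$ runs over the unused vertices of $N_R(S)\cap X_{I_x}$. Exclude those with $\beta_v(y)>M^3\beta_v$. Over all such $v$, this excludes at most $p^{|S|}ts/M^2<L/4$ vertices.

*Third,* consider the at most $M^2$ vertices $v$ such that $x\notin P(v)$, but $x$ has $j\ge1$ out-neighbours in $Q=P(v)\setminus E$. For unused $y\in X_{I_x}$, define a function $g_y$ on the current completions for $v$. Set $g_y(\omega)=p^{-j}$ if $y\notin\omega(Q)$ and $y$ is adjacent in $R$ to the images of these $j$ vertices. Otherwise set $g_y(\omega)=0$.

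With the inner product $\langle g,g'\rangle=Z_v^{-1}\sum_\omega g(\omega)g'(\omega)$, we have
$$\beta_v=\langle1,1_{\rm bad}\rangle,\qquad\beta_v(y)=\langle g_y,1_{\rm bad}\rangle .$$
Repeat the count in (1), allowing up to two more prescribed neighbours and two more forbidden vertices at each step. It shows that $\langle1,1\rangle$, $\langle g_y,1\rangle$ and $\langle g_y,g_{y'}\rangle$ are all $1\pm4d\varepsilon$, for $y\ne y'$. Also $\langle g_y,g_y\rangle\le2p^{-d}$.

Let $Y$ be any set of at least $p^{-d}/\varepsilon=M^{19d}$ unused vertices of $X_{I_x}$, and let $\bar g$ be the average of $g_y$ over $Y$. Expanding the square gives $\|\bar g-1\|^2\le18d\varepsilon$. By Cauchy–Schwarz, the average of $\beta_v(y)-\beta_v$ over $Y$ is at most $\sqrt{18d\varepsilon\beta_v}\le\eta$.

Hence fewer than $M^{19d}$ vertices $y$ have $\beta_v(y)>\beta_v+\eta$. Exclude them. Over all such $v$, this excludes at most $M^{19d+2}<L/4$ vertices.

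Choose any remaining candidate as $f(x)$. Its neighbours among the used vertices are exactly $S$, and all these edges have colour $c$. The previously named neighbours of $x$ are exactly $P(x)$, so the embedding remains induced and monochromatic.

The second and third exclusions preserve (2) for the vertices $v$ considered there. For every other $v$, the number $Z_v$ is unchanged and bad completions can only disappear. ∎

## 4. A typical transversal, and Theorems 2 and 3

A *transversal* is a choice of $z_x\in X_x$ for each $x\in V(G)$. Write $z_I=\{z_x:x\in I\}$.

Let $\mathcal P$ be a family of pairs $(I,J)$, where $I$ is a block and $J\subseteq V(G)\setminus I$. The *support* of a pair is $I\cup J$. Call $\mathcal P$ *admissible* if each support meets the supports of at most $M^{t/2}$ members of $\mathcal P$.

**Lemma 6.** *Let $\mathcal P$ be admissible and let $\psi$ be a colouring of $G[s]$. There is a transversal $z$ such that, for all $(I,J)\in\mathcal P$, all colours $c$, and all $S\subseteq V(G[s])$ with $|S|\le d$,*
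$$z_I\subseteq N_c^\psi(S\cup z_J)\quad\Longrightarrow\quad|N_c^\psi(S\cup z_J)\cap X_I|\ge s/M. \tag{3}$$

*Proof.* Choose the $z_x$ independently and uniformly. Fix $(I,J)$ and condition on $z_J$. Only sets $S$ complete to $X_I$ can violate (3), and there are at most $(2Ms)^d$ of these. If the conclusion of (3) fails for given $S$ and $c$, then its premise holds with probability at most $M^{-t}$.

So (3) fails for $(I,J)$ with probability at most $q(2Ms)^dM^{-t}\le M^{83d^2-t}$. This event depends only on $z_{I\cup J}$. Since $eM^{83d^2-t/2}<1$, the local lemma applies. ∎

**Lemma 7.** *Let $\psi$ be a model of a colouring $\varphi$ of $R$, and let $z$ satisfy (3). Let $H$ be $d$-degenerate with $\Delta(H)\le M$, and let $c$ be a colour. Suppose each $v\in V(H)$ has a pair $(I_v,J_v)\in\mathcal P$ such that:*

- *$z_{I_v}\subseteq N_c^\psi(z_{J_v})$;*
- *$I_u\subseteq J_v$ for every neighbour $u$ of $v$;*
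- *each vertex of $G$ lies in $I_v$ for at most $M$ vertices $v$.*

*Then $R$ has an induced copy of $H$ in $\varphi$-colour $c$.*

*Proof.* Order $V(H)$ so that each vertex has at most $d$ earlier neighbours, and orient the edges forwards. Apply Lemma 5 with $C_v=N_c^\psi(z_{J_v})\cap X_{I_v}$, naming the vertices in order.

If $u\in P(v)$, then $I_v\subseteq J_u$. Thus $f(u)\in C_u$ is joined to all of $z_{I_v}$ in $\psi$-colour $c$. Now (3), with $S=f(P(v))$, gives (G1). Condition (G2) holds by hypothesis. ∎

**Proof of Theorem 3.** Let $G=K_N$ with $N=q^{q(d+1)t}$, and let $M=N^{4d}n$. The family of all pairs $(I,J)$ with $|J|=dt$ has at most $N^{(d+1)t}\le M^{t/2}$ members, so it is admissible.

Given a colouring of $R$, take a model $\psi$ and a transversal from Lemma 6. The transversal contains a $\psi$-monochromatic clique $z_K$ with $|K|=(d+1)t$. Split $K$ into $d+1$ blocks, and assign blocks $I_v$ according to a proper vertex colouring of $H$. Lemma 7 applies with $J_v=K\setminus I_v$. Finally, $v(R)=NM^{80d}\le q^{Cqd^5}n^{80d}$. ∎

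For Theorem 2 we first enlarge the vertices of a monochromatic copy to blocks.

**Lemma 8.** *Let $G$ and $H$ be as in Theorem 2, and let $t=2000k^2$. Define $\ell_0=1$ and $\ell_j=(qD\ell_{j-1})^{4kt}$. Every colouring of $G[\ell_\chi]$ contains a monochromatic $H[t]$ in which each $t$-set lies within one fibre.*

*Proof.* Order each fibre independently and uniformly at random. Let $L_x^j$ consist of the first $\ell_j$ vertices in the fibre of $x$, and let $y_x$ be its first vertex.

Call $x$ *bad* if there are $j\in[\chi]$ and $S\subseteq\bigcup_{x'\sim x}L_{x'}^{j-1}$, with $|S|\le kt$, such that fewer than $t$ vertices of $L_x^j$ have the same vector of colours to $S$ as $y_x$.

Condition on the neighbouring orders and on the set $L_x^j$. Then $y_x$ is uniform in $L_x^j$. There are at most $q^{kt}$ colour vectors, so a given $S$ witnesses badness with probability at most $tq^{kt}/\ell_j$. Hence, using $\chi\le k+1$,
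$$\Pr(x\text{ is bad})\le\sum_{j=1}^{\chi}\frac{(2D\ell_{j-1})^{kt}\,tq^{kt}}{\ell_j}\le(k+1)t\,(2D)^{-2kt}\le(2D)^{-kt}.$$
Each event shares variables with at most $D^2$ others. By the local lemma, we may assume that no vertex is bad.

The vertices $y_x$ span a copy of $G$, so they contain a copy of $H$ in some colour $c$. Process the $\chi$ classes of a proper vertex colouring of this copy in turn. In round $j$, replace each $y_x$ in class $j$ by $t$ vertices of $L_x^j$ that are joined in colour $c$ to all current representatives of its $H$-neighbours.

This is possible because $x$ is not bad. Those representatives number at most $kt$, lie in the sets $L_{x'}^{j-1}$, and are all joined to $y_x$ in colour $c$. After the last round we have the required $H[t]$. ∎

**Proof of Theorem 2.** Put $\ell=\ell_\chi$. By induction, $\ell\le(qD)^{(8kt)^\chi}$. Apply Lemma 4 to $G_1=G[\ell]$, with $d=k$ and $M=(2D\ell)^{8k}$.

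Let $\mathcal P$ consist of the pairs $(I,J)$ in $G_1$ such that $I$ lies in one fibre of $G[\ell]$, $J$ is complete to $I$, and $|J|\le kt$. Each support meets at most
$$(k+1)t\cdot(D+1)\ell^t(D\ell+1)^{kt}\le(2D\ell)^{4kt}=M^{t/2}$$
supports, so $\mathcal P$ is admissible.

Given a colouring of $R$, take a model $\psi$ and a transversal from Lemma 6. Apply Lemma 8 to the colouring $xy\mapsto\psi(z_xz_y)$ of $G_1$. It gives disjoint blocks $I_v$ for $v\in V(H)$, and Lemma 7 applies with $J_v=\bigcup_{u\sim v}I_u$. Thus $R\to_{\rm ind}(H)_q$. Moreover $R\subseteq G[m]$, where $m=\ell M^{80k}\le(qD)^{(2k)^{C\chi}}$.

For the consequence we use an observation from [14]. Suppose $G_0\to(H)_{q+1}$ and $e(G_0)=Kn$, so that $K\ge1/2$. Put $D=\lceil4kK\rceil$. Fewer than $n/(2k)$ vertices of $G_0$ have degree above $D$, whereas every vertex cover of $H$ has at least $n/(2k)$ vertices.

The edges at these vertices therefore contain no copy of $H$. Reserving one colour for them shows that the remaining graph $G$ satisfies $G\to(H)_q$. The first part now gives $\hat r_{\rm ind}(H;q)\le m^2Kn\le(2qK)^{C_k}n$. ∎

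## 5. Three lemmas for Theorem 1

The first lemma follows the tree-partition arguments of [6, 7]. We include a proof because we need its last property.

**Lemma 9.** *Let $H$ have maximum degree at most $k$ and treewidth at most $w$, and put $r=w+1$. There is a partition of $V(H)$ into nonempty bags $Y_\theta$, indexed by a rooted tree $T$, such that:*

- *every edge lies within a bag or joins a bag to its parent;*
- *each bag has at most $81kr$ vertices and at most $9k$ children;*
- *for each non-root bag, at most $9r$ vertices of its parent have a neighbour in it.*

*Proof.* We use the following separator lemma [18, (2.6)]. For every $Z\subseteq V(H)$ there is a cover $V(H)=V_1\cup V_2$, with no edge between $V_1\setminus V_2$ and $V_2\setminus V_1$, such that $|V_1\cap V_2|\le r$ and $|Z\setminus V_i|\le2|Z|/3$ for $i=1,2$.

*Claim.* If $|Z|\ge3r$, there are at most $|Z|/r-2$ sets $Z_j$, each of size at most $9r$, whose union $Y$ contains $Z$, such that each component of $H-Y$ has all its outside neighbours in a single $Z_j$.

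We prove this by induction on $|Z|$. If $|Z|\le9r$, take $Z$ itself. Otherwise take $V_1,V_2$ as above and put $Z^i=(Z\cap V_i)\cup(V_1\cap V_2)$. Then $3r\le|Z^i|<|Z|$ and $|Z^1|+|Z^2|\le|Z|+2r$.

Apply induction to $Z^i$ in $H[V_i]$ and combine the two collections. This gives at most $(|Z|+2r)/r-4=|Z|/r-2$ sets. Their union contains $V_1\cap V_2$, so each remaining component is a component from one of the two applications. This proves the claim.

We now show, by induction on $v(H)$, that the root bag can be required to contain any given nonempty set $Z$ with $|Z|\le9kr$. Apply the claim, or take the single set $Z$ if $|Z|<3r$. This gives at most $9k$ sets $Z_j$. Let their union $Y$ be the root bag.

Group the components of $H-Y$ into graphs $H_j$ whose outside neighbours lie in $Z_j$. Apply induction to each nonempty $H_j$, requiring its root bag to contain the at most $9kr$ vertices with a neighbour in $Z_j$. If there are none, prescribe any one vertex. Make these root bags the children of $Y$. ∎

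The second lemma is the online argument of Friedman and Pippenger [12]. Here $\Gamma(S)$ denotes the union of the neighbourhoods of the vertices in $S$.

**Lemma 10.** *Let $D\ge3$, and let $\Gamma$ satisfy $|\Gamma(S)|\ge(D-2)|S|$ whenever $|S|\le2Dn$. Fix a vertex $\xi_0$. If at most $n$ distinct vertices are presented one at a time, we can immediately reserve $D-3$ neighbours for each, so that the reserved sets are pairwise disjoint and avoid $\xi_0$.*

*Proof.* Reserve vertices one at a time. Let $U$ consist of $\xi_0$ and the vertices reserved so far, so $|U|\le Dn$. For every vertex $\xi$, let $\rho(\xi)$ be $D-3$ minus the number reserved for $\xi$. The function
$$g(S)=|\Gamma(S)\setminus U|-\sum_{\xi\in S}\rho(\xi)$$
is submodular. We maintain $g(S)\ge0$ whenever $|S|\le2Dn$. This holds initially.

Call such a set *tight* if $g(S)=0$. Since $g(S)\ge|S|-|U|$, tight sets have size at most $Dn$. By submodularity, the union of two tight sets is therefore tight.

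Suppose we need another neighbour for $\xi$. Let $S^*$ be the union of all tight sets not containing $\xi$. Since $g(S^*\cup\{\xi\})\ge0$ and $\rho(\xi)\ge1$, the vertex $\xi$ has a neighbour outside $U\cup\Gamma(S^*)$. Reserve it. The value of $g$ does not decrease on sets containing $\xi$ or on tight sets. On other sets it decreases by at most one. ∎

The third lemma is a Ramsey statement for words. Given $a$ and $b$, a *shape* is a pair $(A,B)$ of $b$-subsets of $[a]^{q+1}$ with the following property. For some word $\sigma$ and distinct letters $\alpha,\beta$, every word of $A$ begins with $\sigma\alpha$ and every word of $B$ begins with $\sigma\beta$.

**Lemma 11.** *For every $b\ge2$ there is $a\ge2$, with $a^{q+1}\le2^{O(q^5b)}$, such that every colouring of the complete graph on $[a]^{q+1}$ has a shape $(A,B)$ for which $A\cup B$ is a monochromatic clique.*

*Proof.* Put $m=2(q+1)^2b$, $\lambda=2(4q)^m$ and $a=\lambda^{2q+2}$. Then $a^{(q+1)b}=\lambda^m$, and $a$ obeys the stated bound. Suppose there is no monochromatic shape.

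For $j=0,\dots,q$ we construct a set $U$ of words with a common prefix of length $j$, and a set $Q$ of $j$ colours, such that
$$|U|\ge\lambda^{-2j}a^{q+1-j}$$
and $U$ contains no monochromatic $K_b$ in a colour of $Q$. For $j=0$, take all words. For $j=q$ we get a contradiction, since then $|U|\ge\lambda^2>q^{qb}$.

Suppose we have $U$ and $Q$ for some $j<q$. Start with $U'=U$. Whenever a vertex of $U'$ has at least $|U'|/(4q)$ neighbours in $U'$ in one colour of $Q$, replace $U'$ by that neighbourhood. Each colour is used fewer than $b$ times. At the end,
$$|U'|\ge(4q)^{-qb}|U|\ge4|U|/\lambda\ge4\lambda^3a^{q-j}.$$

Partition $U'$ according to the letter in position $j+1$. Each part has size at most $a^{q-j}\le|U'|/4$. Discard the parts of size less than $|U'|/(4a)$, losing at most $|U'|/4$ vertices. Every remaining vertex sends at least $|U'|/4$ edges with colours outside $Q$ to the other remaining parts.

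Hence some colour $c\notin Q$ has density at least $1/(4q)$ between two remaining parts $X$ and $Y$. These satisfy $|X|,|Y|\ge|U|/(\lambda a)\ge\lambda$.

Choose $m$ independent uniform vertices of $Y$, and consider their common neighbourhood in $X$ in colour $c$. By convexity, its expected size is at least $(4q)^{-m}|X|=2|X|/\lambda$. The expected number of its $b$-subsets with fewer than $|Y|/\lambda$ common $c$-neighbours in $Y$ is at most $|X|^b\lambda^{-m}\le1$.

Delete a vertex from each such subset. For some outcome this leaves a set $X'\subseteq X$ of size at least $|X|/\lambda$, in which every $b$-subset has at least $|Y|/\lambda$ common $c$-neighbours in $Y$.

If $X'$ has no $K_b$ in colour $c$, take $X'$ as the next $U$. Otherwise let $A$ be such a clique, and take its common $c$-neighbourhood in $Y$. This set has no $K_b$ in colour $c$, as there is no monochromatic shape. In both cases the new set has size at least $|U|/(\lambda^2a)$, and we add $c$ to $Q$. ∎

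## 6. Proof of Theorem 1

### 6.1. The base graph

The value of $d$ will be chosen separately for the two parts. Put $t=2000d^2$ and $b=(d+1)t$. Take $a$ from Lemma 11, and set
$$N=a^{q+1},\qquad D=(100qkN^{2b})^2 .$$
There are at most $N^{2b}$ shapes, and
$$D\le k^2\,2^{O(q^5d^6)}. \tag{4}$$

Take disjoint sets $\Omega_0,\dots,\Omega_{q+1}$ with $|\Omega_j|=2D^{q+7-j}n$. For $0\le j\le q$ and $\alpha\in[a]$, choose $D$-to-one maps $\pi_{j,\alpha}:\Omega_j\to\Omega_{j+1}$ such that
$$|\pi_{j,\beta}(\pi_{j,\alpha}^{-1}(S))|\ge(D-2)|S|\qquad\text{for all }\alpha\ne\beta\text{ and }|S|\le2Dn. \tag{5}$$

To see that such maps exist, fix $j$ and choose them independently and uniformly. Put $m=|\Omega_{j+1}|$. Fix $\alpha\ne\beta$ and a set $S$ of size $i\le2Dn\le m/D^5$. Condition on $\pi_{j,\alpha}$, and expose the $Di$ relevant values of $\pi_{j,\beta}$ one at a time. Each repeats an earlier value with conditional probability at most $2Di/m$.

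Failure of (5) requires at least $2i$ repetitions. The total failure probability is therefore at most
$$a^2\sum_{i=1}^{2Dn}\binom mi\binom{Di}{2i}\Big(\frac{2Di}m\Big)^{2i}\le a^2\sum_{i=1}^{2Dn}\Big(\frac{e^3D^4i}m\Big)^i\le a^2\sum_{i\ge1}\Big(\frac{e^3}D\Big)^i<1 .$$

The graph $G$ has vertex set $[a]^{q+1}\times\Omega_{q+1}$. For a word $\tau\in[a]^{q+1}$ and $\omega\in\Omega_j$, define a vertex $[\tau,\omega]$ recursively:
$$[\tau,\omega]=(\tau,\omega)\ \text{ if }j=q+1,\qquad[\tau,\omega]=[\tau,\pi_{j,\tau_{j+1}}(\omega)]\ \text{ if }j\le q.$$
For every $\omega\in\Omega_0$, put a clique on $\{[\tau,\omega]:\tau\in[a]^{q+1}\}$. Each vertex lies in $D^{q+1}$ of these cliques, so
$$\Delta(G)\le D^{q+2},\qquad e(G)\le D^{q+8}n. \tag{6}$$

Consider a shape $(A,B)$ with prefixes $\sigma\alpha$ and $\sigma\beta$, where $\sigma$ has length $j$. It defines a $D$-regular bipartite multigraph $\Gamma$ whose two sides are copies of $\Omega_{j+1}$. Each $\omega\in\Omega_j$ gives an edge from $\pi_{j,\alpha}(\omega)$ on the left to $\pi_{j,\beta}(\omega)$ on the right. By (5), $\Gamma$ satisfies the hypothesis of Lemma 10.

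For a left vertex $\xi$, put $K_\xi=\{[\tau,\xi]:\tau\in A\}$. For a right vertex, use $B$ instead of $A$. Then
$$\text{each vertex of }G\text{ lies in }K_\xi\text{ for at most }D^q\text{ vertices }\xi\text{ of }\Gamma. \tag{7}$$

Composing the maps along $\sigma$ gives a $D^j$-to-one map from $\Omega_0$ to $\Omega_j=E(\Gamma)$. If $\omega\in\Omega_0$ maps to the edge $\xi\zeta$, then
$$K_\xi\cup K_\zeta=\{[\tau,\omega]:\tau\in A\cup B\}. \tag{8}$$
In particular, this set is a clique of order $2b$ in $G$.

Split each $K_\xi$ into blocks $I_{\xi,0},\dots,I_{\xi,d}$. For a set $W$ of neighbours of $\xi$, put
$$J_{\xi,i}(W)=(K_\xi\setminus I_{\xi,i})\cup\bigcup_{\zeta\in W}K_\zeta .$$
Let $\mathcal P_h$ consist of all pairs $(I_{\xi,i},J_{\xi,i}(W))$ with $|W|\le h$, over all shapes.

A support has at most $b(D+1)$ vertices. By (7), a vertex lies in at most $N^{2b}D^q(d+1)(D+1)^{h+1}$ supports. So each support meets at most $D^{2h+q+5}$ supports.

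In both parts we will choose $M$ and $h$ so that
$$M\ge D^{q+2},\qquad M\ge81k(w+1)D^q,\qquad M^{t/2}\ge D^{2h+q+5}. \tag{9}$$
Then Lemma 4 applies to $G$, and $\mathcal P_h$ is admissible. Our host is the resulting graph $R$. By (6),
$$e(R)\le M^{160d}D^{q+8}n. \tag{10}$$

### 6.2. Choosing the colour

Let $\varphi$ be a colouring of $R$. Take a model $\psi$ and a transversal $z$ satisfying (3) for $\mathcal P_h$. Colour each edge $xy$ of $G$ by $\psi(z_xz_y)$, and apply Lemma 11 to the clique of each $\omega\in\Omega_0$.

One shape and one colour $c$ occur for at least a fraction $\gamma=1/(qN^{2b})$ of these cliques. Let $\Gamma$ be the multigraph of this shape. By (8), at least a fraction $\gamma$ of its edges $\xi\zeta$ satisfy
$$z_{K_\xi\cup K_\zeta}\text{ is a clique of }\psi\text{-colour }c. \tag{11}$$

These edges contain a nonempty subgraph $\Gamma'$ of minimum degree at least $\gamma D/2=50k\sqrt D$, counted with multiplicity. By (5), each vertex has at least $D-2$ distinct neighbours in $\Gamma$. Hence each vertex of $\Gamma'$ has at least $50k\sqrt D-2\ge12k\sqrt D$ distinct neighbours in $\Gamma'$. Fix $\xi_0\in V(\Gamma')$.

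None of these choices depends on $H$. Now let $H$ be given, and take $T$ and $(Y_\theta)$ from Lemma 9. The tree $T$ has at most $n$ nodes. In both parts $H$ will be $d$-degenerate, so we can fix a proper vertex colouring $\kappa:V(H)\to\{0,\dots,d\}$.

### 6.3. Part (b)

We may assume $d\le k$. Take $h=10k$ and $M=wD^{q+k+2}$. These satisfy (9). By (4) and (10),
$$e(R)\le2^{O(q^6k^8)}w^{160d}n .$$

Embed $T$ in $\Gamma'$ from the root down, placing the root at $\xi_0$. When a node is placed at $\xi$, reserve neighbours for $\xi$ using Lemma 10. At most three neighbours of $\xi$ are not reserved for it, so we can place its at most $9k$ children at distinct reserved $\Gamma'$-neighbours. The resulting map $\theta\mapsto\xi_\theta$ is injective.

Let $W_\theta$ be the set of images of the neighbours of $\theta$ in $T$. It has size at most $9k+1\le h$. For $v\in Y_\theta$, put
$$I_v=I_{\xi_\theta,\kappa(v)},\qquad J_v=J_{\xi_\theta,\kappa(v)}(W_\theta).$$

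The first hypothesis of Lemma 7 follows from (11). The second holds because $\kappa$ is proper and every edge lies within a bag or between adjacent bags. The third follows from (7), (9) and the bound on bag sizes. So $R$ contains an induced copy of $H$ in colour $c$.

### 6.4. Part (a)

Take
$$d=19w,\qquad M=D^{q+2},\qquad h=200(q+2)d^2 .$$
These satisfy (9), since $D\ge81k(w+1)$ and $M^{t/2}=D^{5h}$. By (4) and (10),
$$e(R)\le D^{O(qw)}n\le2^{O(q^6w^7)}k^{O(qw)}n .$$

A bag may now have many more than $h$ children. We therefore choose their positions only after the bag has been embedded.

**Candidate sets.** Fix $\xi\in V(\Gamma')$, and let $S\subseteq X_{K_\xi}$ have size at most $d$. Say that a $\Gamma'$-neighbour $\zeta$ of $\xi$ *suits* $S$ if $S\subseteq N_c^\psi(z_{K_\zeta})$. Call $S$ *poor* if fewer than $12k$ neighbours suit it.

Choose $h$ vertices independently and uniformly from the set of $\Gamma'$-neighbours of $\xi$. They all suit a given poor set with probability at most $D^{-h/2}=M^{-100d^2}$. There are at most $(2bs)^d\le M^{81d^2}$ sets $S$. Hence there is a set $W_\xi$ of at most $h$ neighbours in $\Gamma'$ such that no poor set is suited by all of $W_\xi$. Define
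$$C_{\xi,i}=N_c^\psi\big(z_{J_{\xi,i}(W_\xi)}\big)\cap X_{I_{\xi,i}} .$$
Every set of at most $d$ vertices from $\bigcup_iC_{\xi,i}$ is suited by all of $W_\xi$. Therefore
$$\text{every set of at most }d\text{ vertices from }\textstyle\bigcup_iC_{\xi,i}\text{ is suited by at least }12k\text{ neighbours of }\xi. \tag{12}$$

**The graph of possible placements.** Orient the edges of $H$ from parent bags to child bags. Within each bag, orient them forwards along an order in which each vertex has at most $w$ earlier neighbours. Such an order exists because $H$ is $w$-degenerate. The orientation is acyclic, and by Lemma 9 its in-degrees are at most $w+9(w+1)\le d$.

Define an oriented graph $F$ as follows. Its vertices are the pairs $(v,\mathbf x)$, where $v\in Y_\theta$ and $\mathbf x$ is a walk in $\Gamma'$ from $\xi_0$ whose length is the depth of $\theta$. Walks are regarded as vertex sequences. Put an arc $(u,\mathbf x')\to(v,\mathbf x)$ if $u\to v$ in $H$ and $\mathbf x'$ is an initial segment of $\mathbf x$, possibly all of it.

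Then $F$ is finite and acyclic, with in-degrees at most $d$ and out-degrees at most $kD\le M$. If $\mathbf x$ ends at $\xi$, give $(v,\mathbf x)$ the block $I_{\xi,\kappa(v)}$ and the set $C_{\xi,\kappa(v)}$. By (8), adjacent vertices of $F$ receive blocks that are complete to each other. Thus Lemma 5 applies to $F$.

**The embedding.** We act as the opponent in Lemma 5, while its strategy chooses the images. Give the root of $T$ the walk $(\xi_0)$, and process the nodes of $T$ with parents before children. To process a node $\theta$ whose walk $\mathbf x_\theta$ ends at $\xi$, do the following.

1. Name the vertices $(v,\mathbf x_\theta)$, for $v\in Y_\theta$, in the chosen order.
2. Reserve $D-3$ neighbours for $\xi$ using Lemma 10.
3. For each child $\theta'$, let $S_{\theta'}$ be the set of images of those vertices of $Y_\theta$ that have a neighbour in $Y_{\theta'}$. Choose a neighbour $\zeta$ that is reserved for $\xi$ and suits $S_{\theta'}$, using different neighbours for different children. Let $\mathbf x_{\theta'}$ be $\mathbf x_\theta$ followed by $\zeta$.

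Step 3 is possible by (12), since $|S_{\theta'}|\le9(w+1)\le d$ and $12k-3\ge9k$. By Lemma 10, the walks of different nodes have different ends. Hence (G2) follows from (7), (9) and the bound on bag sizes.

It remains to check (G1) when $(v,\mathbf x_\theta)$ is named. All its in-neighbours have already been named; let $S$ be the set of their images. Put $I=I_{\xi,\kappa(v)}$ and $J=J_{\xi,\kappa(v)}(W_\xi)$. Every vertex of $S\cup z_J$ is joined to all of $z_I$ in $\psi$-colour $c$:

- For vertices of $z_J$, this follows from (11).
- An image from the same bag lies in $C_{\xi,i}$ for some $i\ne\kappa(v)$, and $I\subseteq J_{\xi,i}(W_\xi)$.
- An image from the parent bag lies in $S_\theta$, and $\xi$ was chosen to suit $S_\theta$.

So (3) gives $|N_c^\psi(S)\cap C_{\xi,\kappa(v)}|\ge s/M$, which is (G1).

At the end, the named vertices induce a copy of $H$ in $F$. By Lemma 5, their images form an induced copy of $H$ in $R$ with $\varphi$-colour $c$. This completes the proof of Theorem 1. ∎
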